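\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hP}{\widehat\Phi}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
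\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Thirring system]{The classical massive Thirring system: global theta function solutions, density, and uniform bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study algebro-geometric solutions of the classical massive Thirring system under its physical reality constraint. We solve the algebro-geometric initial value problem globally, singular curves included. For nonsingular curves we determine the real isospectral tori and their maximal amplitudes, and we free the theta function representation from all hypotheses on auxiliary divisors. We then prove that these theta function solutions are dense among all $H^1$ solutions of any given spatial period, and that every solution with locally $H^1$ data is a locally uniform limit of them. Finally, by extending the amplitude bound, we show that every $H^1$ solution on a circle or on the line stays bounded in $H^1$ for all time.
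\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The massive Thirring model \cite{Th} is a relativistic nonlinear Dirac equation in one space dimension. With mass and coupling scaled out, its classical field equations in light cone coordinates are
\begin{equation}\label{MT}
-iu_x+2v+2|v|^2u=0,\qquad -iv_t+2u+2|u|^2v=0.
\end{equation}
A Lax pair was found by Mikhailov \cite{Mi}. Inverse scattering is developed in \cite{HLQ}, \cite{KM}, \cite{PSa}, the Cauchy problem is treated in \cite{Ca}, \cite{De}, and the stability of solitary and periodic waves in \cite{CP}, \cite{PS}.

Algebro-geometric solutions go back to Date \cite{Da}, to Prikarpatskii and Golod \cite{PG}, and to Bikbaev \cite{Bi}, who also discussed reality conditions. Our point of departure is the paper of Enolskii, Gesztesy, and Holden \cite{EGH} (see also \cite{EEH}, \cite{GH}), where $\bar u,\bar v$ are replaced by independent functions. Its main result, \cite[Theorem 4.4]{EGH}, expresses a solution in theta functions under three assumptions: the solution is algebro-geometric, its curve is nonsingular, and two auxiliary divisors are nonspecial on the domain considered. The initial value problem is solved there as long as the points of one divisor have distinct nonzero projections \cite[Theorem 3.9]{EGH}.

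We show that for the physical system \eqref{MT} the third assumption can be dropped, and that the first two can always be achieved by an arbitrarily small perturbation. Our principal results are the following.
\begin{itemize}
\item[(i)] The theta function formulas hold on all of $\R^2$, with denominators that never vanish. The maxima of $|u|$ and $|v|$ on each real isospectral torus are explicit sums over branch points (Theorems \ref{tori} and \ref{theta}).
\item[(ii)] For every $L>0$, the $L$-periodic theta function solutions with nonsingular curves are dense among all $L$-periodic $H^1$ solutions. Every solution with $H^1_{\rm loc}$ data is a locally uniform limit of theta function solutions (Theorem \ref{dense} and Corollary \ref{local}).
\item[(iii)] The amplitude bound extends to infinite genus and to the line. It implies that every $H^1$ solution on a circle or on the line, of any size, is bounded in $H^1$ uniformly in time (Theorems \ref{perbd}--\ref{H1}).
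\end{itemize}

To our knowledge (ii) and (iii) are new. Pelinovsky and Shimabukuro \cite[Theorem 2]{PS} proved the uniform $H^1$ bound on the line for small $L^2$ norm and explicitly left the case of large data open. Theorem \ref{H1} settles that case. Large-data results for the related derivative nonlinear Schr\"odinger (NLS) equation are due to Bahouri and Perelman \cite{BP1}, \cite{BP2}. Their argument on the line rests on profile decomposition, whereas ours rests on a pointwise inequality. Density of finite-gap potentials is known for Hill operators \cite{MO} and Zakharov--Shabat operators \cite{GK}, and we borrow the device of adapted Fourier coefficients from P\"oschel \cite{Po}. For density at the level of jets in other systems, see \cite{QS}.

As to (i), the formulas themselves are those of \cite{EGH}, and the count of tori parallels the known one for the sine-Gordon equation \cite{DN}, \cite{EF}. Sharp finite-gap amplitude bounds were obtained by Bertola and Tovbis \cite{BT} for NLS and by Wright \cite{W1}, \cite{W2} for the derivative NLS and sine-Gordon equations. When the curve is nonsingular and no gap is ordinary (Definition \ref{gap}), our bound for $v$ is the counterpart of Wright's. For general periodic solutions that sum diverges, so we need a bound that distinguishes between the tori.

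Section \ref{s2} contains the polynomial formalism and the amplitude bound for arbitrary curves, and Section \ref{s3} treats nonsingular curves. Section \ref{s4} develops the periodic spectral theory used in the density proof of Section \ref{s5}. The uniform bounds are proved in Section \ref{s6}. Appendix \ref{sA} supplies the conservation laws and trace formulas needed there.

\section{The real polynomial setup}\label{s2}

Throughout, $z=\zeta^2$ and $F^\#(z)=\overline{F(\bar z)}$. For functions $F$ and $G=G^\#$ of $z$ we abbreviate
\[
\sV[F,G]=i\begin{pmatrix}-G&\zeta F\\ \zeta F^\#&G\end{pmatrix}.
\]
Then $\det\sV[F,G]=G^2+zFF^\#$ and
\begin{equation}\label{comm}
\big[\sV[F_1,G_1],\sV[F_2,G_2]\big]=\sV\big[2i(F_1G_2-G_1F_2),\,iz(F_1^\#F_2-F_1F_2^\#)\big].
\end{equation}
The system \eqref{MT} is equivalent to $U_t-\widetilde V_x+[U,\widetilde V]=0$, where
\[
U=\sV[2v,|v|^2-z],\qquad \widetilde V=\sV[2u/z,|u|^2-1/z].
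\]
For $n\ge0$ let $\cP_n$ be the set of $V=\sV[F,G]$ with
\[
F=\sum_{j=0}^nf_jz^j,\quad G=\sum_{j=0}^{n+1}g_jz^j,\qquad f_j\in\C,\ g_j\in\R,\ g_{n+1}=1,\ g_0\ne0.
\]
We write $F=F_{\rm r}+iF_{\rm i}$ with real polynomials $F_{\rm r},F_{\rm i}$, and associate with $V$ the quantities
\begin{equation}\label{uv}
u=-\frac{f_0}{2g_0},\qquad v=-\frac{f_n}{2},\qquad R=G^2+zFF^\#=\prod_{m=0}^{2n+1}(z-E_m).
\end{equation}
As in \cite{Da} and \cite[Section 2]{EGH}, a solution of \eqref{MT} is called \emph{algebro-geometric} if it arises through \eqref{uv} from a $\cP_n$-valued solution of
\begin{equation}\label{Lax}
V_x=[U,V],\qquad V_t=[\widetilde V,V].
\end{equation}
The polynomial $H_n$ of \cite{EGH} is our $-F^\#$, and the constant $g_{n+1}$ there is our $g_0$.

Let $a=\sV[F,G]$ with Laurent polynomials $F,G$. We denote by $a_+$ the part of positive degree in $\zeta$ plus half the constant term, and put $a_-=a-a_+$. Define
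\[
D_kV=[(z^{-k}V)_+,V]=-[(z^{-k}V)_-,V],\qquad k=0,\dots,n+1.
\]
Then $D_{n+1}V=\sV[-iF,0]$ generates phase rotations, and $D_0=-g_0D_{n+1}$. The next lemma is an instance of the $r$-matrix construction \cite{STS}.

\begin{lemma}\label{flows}
The $D_k$ are commuting complete vector fields on $\cP_n$. They preserve $R$, and the sets $\Iso(R)=\{V\in\cP_n\mid\det V=R\}$ are compact.
\end{lemma}
\begin{proof}
Coefficients of even powers of $\zeta$ are diagonal and hence commute. The two expressions for $D_kV$ therefore show that it contains only the powers $\zeta,\dots,\zeta^{2n+1}$. So $D_k$ is tangent to $\cP_n$, and its Lax form preserves $\det V$. Inspection of homogeneous $a,b$ gives
\[
[a_+,b_+]=\big([a_+,b]+[a,b_+]-[a,b]\big)_+ .
\]
For $a=z^{-k}V$ and $b=z^{-l}V$ this reads $D_kb_+-D_la_+=[a_+,b_+]$, whence $D_kD_lV=D_lD_kV$. On $\Iso(R)$ we have $g_0^2=R(0)$, and $G^2+z|F|^2=R$ for $z\in[1,2]$. Thus $\Iso(R)$ is compact, which implies completeness.
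\end{proof}

\begin{theorem}\label{ivp}
For every $V^0\in\cP_n$ the system \eqref{uv}, \eqref{Lax} has a unique solution on $\R^2$ with $V(0,0)=V^0$. It is real analytic, and $(u,v)$ solves \eqref{MT}.
\end{theorem}
\begin{proof}
The numbers $c=g_n+2|v|^2=-\frac12\sum E_m$ and $\tilde c=g_1/g_0+2|u|^2=R'(0)/(2R(0))$ depend on $R$ only, and
\[
U=-(z^{-n}V)_++c\,(z^{-n-1}V)_+,\qquad
\widetilde V=-g_0^{-1}(z^{-1}V)_-+\tilde c\,(z^{-n-1}V)_+ .
\]
Thus \eqref{Lax} consists of the flows of $-D_n+cD_{n+1}$ and $g_0^{-1}D_1+\tilde cD_{n+1}$. The coefficients are conserved, so Lemma \ref{flows} applies. By \eqref{comm}, the coefficient of $z^0$ in $F_x$ and that of $z^n$ in $F_t$ give \eqref{MT}.
\end{proof}

No condition on the zeros of $F$ or $R$ has been used. We turn to the size of these solutions. The following definition is phrased so as to cover infinite genus as well.

\begin{definition}\label{gap}
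Let $R=R^\#\not\equiv0$ and $G=G^\#$ be holomorphic on $\C\setminus\{0\}$, with $G^2\ge R$ on $(-\infty,0)$. An \emph{ordinary gap} is a compact component $[E,E']$, $E\le E'$, of $\{z<0\mid R(z)\le0\}$ with two properties: it contains exactly two zeros of $R$, and $G$ has opposite signs immediately to its left and right. Put
\begin{equation}\label{Lam}
\Lambda_\pm(R,G)=\frac12\sum_{\text{ordinary gaps}}\Big||E|^{\pm1/2}-|E'|^{\pm1/2}\Big|
+\frac12\sum_{\text{other zeros $E$ of $R$}}\big|\Im E^{\pm1/2}\big| .
\end{equation}
Zeros are always counted with multiplicity.
\end{definition}

Since $G\neq0$ wherever $z<0$ and $R>0$, the set of ordinary gaps is constant on each connected component of $\Iso(R)$. In particular, $\Lambda_\pm$ do not depend on $(x,t)$.

\begin{theorem}\label{amp}
Every algebro-geometric solution satisfies $|v|\le\Lambda_+(R,G)$ and $|u|\le\Lambda_-(R,G)$ on $\R^2$. Multiple zeros of $R$ are allowed.
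\end{theorem}
\begin{proof}
Fix $(x,t)$ and rotate the phase of $F$ so that $v$ is real. The real polynomial
\begin{equation}\label{Y}
Y(\kappa)=G(-\kappa^2)+\kappa F_{\rm r}(-\kappa^2)=(-1)^{n+1}\prod_{j=0}^{2n+1}(\kappa-\kappa_j)
\end{equation}
satisfies
\begin{equation}\label{sums}
\sum_j\kappa_j=-2\Re v,\qquad\sum_j\kappa_j^{-1}=2\Re u .
\end{equation}
Choose $k_m$ with $k_m^2=-E_m$. For real $\xi$,
\[
|Y(i\xi)|^2=G(\xi^2)^2+\xi^2F_{\rm r}(\xi^2)^2\le R(\xi^2)=\prod_m|i\xi-k_m|\,|i\xi+k_m| .
\]
Take logarithms and use $\int_{-A}^A\ln|i\xi-k|\,d\xi=2A(\ln A-1)+\pi|\Re k|+o(1)$ as $A\to\infty$. The result is
\[
\sum_j|\Re\kappa_j|\le\sum_m|\Im E_m^{1/2}| .
\]
If $\kappa$ is real and $R(-\kappa^2)>0$, then $|G|>|\kappa F|$ at $-\kappa^2$, so $Y(\kappa)$ has the sign of $G(-\kappa^2)$. Each ordinary gap $[E,E']$ therefore yields one positive and one negative root of $Y$, both of modulus in $[|E'|^{1/2},|E|^{1/2}]$. The cancellation within these pairs gives
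\[
2|v|\le\sum_j|\Re\kappa_j|-2\sum_{\text{ordinary gaps}}|E'|^{1/2}\le2\Lambda_+ .
\]
For $u$, make $u$ real and repeat the argument with the monic polynomial $\kappa^{2n+2}Y(1/\kappa)/g_0$. Since $g_0^2=\prod E_m$, this replaces $\kappa_j$ and $E_m$ by their reciprocals.
\end{proof}

\section{Real tori and global theta function representations}\label{s3}

If $\Iso(R)\ne\emptyset$, then $R(0)>0$ and $R\ge0$ on $(0,\infty)$. For a nonsingular curve $y^2=R(z)$ the following assumption is thus necessary. We shall see that it is also sufficient.

\begin{hypothesis}\label{hyp}
$R$ is a real monic polynomial of degree $2n+2$ whose zeros are simple and lie outside $[0,\infty)$. The number of negative zeros is denoted by $2r$.
\end{hypothesis}

The set $\{z<0\mid R(z)\le0\}$ then consists of $r$ intervals, which we call the gaps.

\begin{theorem}\label{tori}
Assume Hypothesis \ref{hyp}. Then $\Iso(R)$ is a disjoint union of $2^r$ tori of dimension $n+1$, on which the flows \eqref{Lax} are linear. Each subset of the gaps is the set of ordinary gaps on exactly one torus. On every torus,
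\[
\max|v|=\Lambda_+,\qquad\max|u|=\Lambda_- .
\]
\end{theorem}
\begin{proof}
The polynomials $G,zF_{\rm r},zF_{\rm i}$ have no common zero, since it would be a multiple zero of $R$. Hence $z(F_{\rm r}\dot F_{\rm r}+F_{\rm i}\dot F_{\rm i})$ runs through all residues modulo $G$ as $\dot F_{\rm r},\dot F_{\rm i}$ run through the real polynomials of degree at most $n$. The differential
\[
\dot R=2G\dot G+2z(F_{\rm r}\dot F_{\rm r}+F_{\rm i}\dot F_{\rm i})
\]
thus maps onto the real polynomials of degree at most $2n+1$. So $\Iso(R)$ is a compact manifold of dimension $n+1$, if nonempty.

Suppose $B=\sum_{k=1}^{n+1}c_k(z^{-k}V)_+$ commutes with $V$. Both are traceless $2\times2$ matrices and $V$ vanishes for no $\zeta$, so $B$ is a polynomial multiple of $V$. Since $\deg B<\deg V$, we get $B=0$. The summands have distinct degrees, so all $c_k$ vanish. Thus $D_1,\dots,D_{n+1}$ are everywhere independent. Each component of $\Iso(R)$ is therefore a compact orbit of $\R^{n+1}$, that is, a torus.

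Next we adapt Wright's critical point argument \cite{W1}, \cite{W2}. By \eqref{comm},
\[
D_kf_n=-2if_{k-1}+ig_kf_n,\qquad D_k|f_n|^2=4\Im(\bar f_nf_{k-1}),\qquad k=1,\dots,n+1.
\]
If $f_n$ vanished on a whole torus, then $F=0$ and $R=G^2$, which is excluded. At a maximum of $|f_n|$ the polynomial $F/f_n$ is therefore real. After a phase rotation we find on each torus a point with $F=F^\#$. Such points are the fixed points of the transposition $\sV[F,G]\mapsto\sV[F^\#,G]$, which reverses all $D_k$. In flow coordinates centered at a fixed point this map is $s\mapsto-s$. Hence every torus carries exactly $2^{n+1}$ points with real $F$.

We count these points in a second way. By \eqref{Y} they correspond to the real polynomials $Y$ with leading coefficient $(-1)^{n+1}$ and $Y(\kappa)Y(-\kappa)=R(-\kappa^2)$. Such a $Y$ amounts to a choice of square roots $\kappa_m$ of the numbers $-E_m$ that is invariant under conjugation. There are $2^{n+1-r}4^r$ choices, and hence $2^r$ tori.

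For real $F$ we have $G(E_m)=-\kappa_mF(E_m)$. Moreover, $F$ has no zero on a gap, since $G$ would vanish there too. So a gap is ordinary precisely when the two roots chosen for its endpoints have opposite signs. All $2^r$ subsets of gaps thus occur, necessarily once each. Reversing both roots of a gap, or of a conjugate pair, does not change the subset and hence does not change the torus. These signs can be chosen so that either sum in \eqref{sums} equals $2\Lambda_+$ or $2\Lambda_-$, respectively. Theorem \ref{amp} completes the proof.
\end{proof}

Now let $n\ge1$ and adopt the conventions of \cite[Section 4 and Appendix A]{EGH} on the curve $y^2=R(z)$. Thus $P_{0,\pm}=(0,\pm g_0)$, and $y/z^{n+1}\to\mp1$ at $P_{\infty_\pm}$. The vector of normalized holomorphic differentials is $\sum_{\ell=1}^n\underline c(\ell)z^{\ell-1}dz/y$, the Abel map $\underline A$ is based at a branch point $P_*$, and $\theta$ is Riemann's theta function. Let $\omega^{(3)}$ be the normalized differential of the third kind with residues $1$ and $-1$ at $P_{0,-}$ and $P_{\infty_-}$. Define constants by
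\[
\int_{P_*}^P\omega^{(3)}=\begin{cases}\omega_0^{0,+}-\omega_1^0z+O(z^2),&P\to P_{0,+},\\
\ln z+\omega_0^{\infty_-}+\omega_1^\infty z^{-1}+O(z^{-2}),&P\to P_{\infty_-},\end{cases}
\]
and put $\underline\delta=\underline A(P_{\infty_-})-\underline A(P_{0,-})$. All paths lie in one fundamental polygon.

\begin{theorem}\label{theta}
Assume Hypothesis \ref{hyp} with $n\ge1$, and let $V^0\in\Iso(R)$ be arbitrary. There are $C_0\neq0$ and $\underline w_0\in\C^n$ such that the solution in Theorem \ref{ivp} is given on all of $\R^2$ by
\begin{align}
u&=-C_0^{-1}e^{-\omega_0^{0,+}}\frac{\theta(\underline w-\underline A(P_{0,+}))}{\theta(\underline w+\underline\delta-\underline A(P_{0,+}))}\,e^{-2i(\omega_1^\infty x-\omega_1^0t)},\label{thu}\\
v&=-C_0^{-1}e^{-\omega_0^{\infty_-}}\frac{\theta(\underline w-\underline A(P_{\infty_-}))}{\theta(\underline w+\underline\delta-\underline A(P_{\infty_-}))}\,e^{-2i(\omega_1^\infty x-\omega_1^0t)},\label{thv}
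\end{align}
where $\underline w=\underline w_0+2i\underline c(n)x-2i\underline c(1)t/g_0$. The denominators have no zeros in $\R^2$.
\end{theorem}
\begin{proof}
Since $R\ne G^2$, the polynomial $F$ is never zero. Let $\mathcal D_\mu$ consist of the points $(\mu,G(\mu))$ over the zeros of $F$, together with $n-\deg F$ copies of $P_{\infty_-}$. Let $\mathcal D_\nu$ consist of the points $(\nu,-G(\nu))$ over the zeros of $F^\#$, together with $n-\deg F$ copies of $P_{\infty_+}$. These divisors have degree $n$ and are continuous in $(x,t)$.

Neither contains two different points over the same $z$. Neither contains a branch point twice, since $R=G^2+zFF^\#$ would then have a double zero. Hence both are nonspecial \cite[Theorem A.3]{EGH}. Moreover, $\mathcal D_\nu$ contains neither $P_{0,+}$ nor $P_{\infty_-}$.

If $v\equiv0$, then $F_x=2izF$, which is impossible for a nonzero polynomial of degree at most $n$. If $u\equiv0$, then $v\equiv0$ by \eqref{MT}. So $uv$ is a nontrivial real analytic function.

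On any disc where $uv\ne0$, Lemma 4.2 and Theorem 4.4 of \cite{EGH} now apply. They yield \eqref{thu} and \eqref{thv} on that disc, with
\begin{equation}\label{abel}
\underline w+\underline\delta\equiv\underline\Xi+\underline A(\mathcal D_\nu)
\end{equation}
modulo periods, where $\underline\Xi$ is the vector of Riemann constants. Fix one disc and its constants. On a line through its center the zeros of $uv$ are isolated, and between them both sides of \eqref{abel} have the same derivative. By continuity \eqref{abel} holds on $\R^2$.

By Riemann's theorem \cite[Theorem A.5]{EGH}, $\theta(\underline w+\underline\delta-\underline A(P))$ vanishes only for $P$ in $\mathcal D_\nu$. So the denominators never vanish, and \eqref{thu}, \eqref{thv} extend to $\R^2$ by analyticity.
\end{proof}

We call the solutions in Theorem \ref{theta} \emph{theta function solutions}.

\section{The periodic spectral formalism}\label{s4}

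Introduce laboratory coordinates by $x=T+X$, $t=T-X$. We use the following standard facts about the Cauchy problem \cite{Ca}, \cite{De}. Data $p=(u,v)|_{T=0}\in H^s(\R)^2$, $s=1,2,\dots$, determine a unique solution in $C(\R;H^s(\R)^2)$. It depends continuously on $p$ on bounded time intervals, and its value at $(X,T)$ depends only on $p$ on $[X-|T|,X+|T|]$. By the last property, the same holds for periodic and for $H^1_{\rm loc}$ data. The system \eqref{MT} is invariant under the parity map
\[
p\mapsto\check p,\qquad\check p(X)=(v(-X),u(-X)).
\]

Fix $L>0$ and let $\cH=H^1(\R/L\Z)^2$. With $\lambda=z-1/z$, the spatial spectral problem is
\begin{equation}\label{W}
\Psi_X=W\Psi,\qquad W=U-\widetilde V=\sV\big[2(v-u/z),\,|v|^2-|u|^2-\lambda\big].
\end{equation}
Let $\Psi(0)=I$. Matrices $\Delta I+\sV[\Phi,\Gamma]$ with $\Delta=\Delta^\#$ form a real algebra, so the monodromy matrix has the form
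\begin{equation}\label{M}
M=\Psi(L)=\Delta I+\sV[\Phi,\Gamma],\qquad 1-\Delta^2=\Gamma^2+z\Phi\Phi^\#,
\end{equation}
with $\Delta,\Gamma,\Phi$ holomorphic in $z\ne0$. Since $\check W(\zeta,X)=-W(1/\zeta,-X)$, we have $\check M(\zeta)=M(1/\zeta)^{-1}$, that is,
\begin{equation}\label{par}
\check\Delta(z)=\Delta(1/z),\quad\check\Gamma(z)=-\Gamma(1/z),\quad\check\Phi(z)=-z^{-1}\Phi(1/z).
\end{equation}
This reduces the analysis at $z=0$ to that at $z=\infty$.

To have Cauchy's estimates available, we also allow independent functions $u^*,v^*$ in place of $\bar u,\bar v$. The resulting space is $\cH_\C=\cH\times\cH$ with the maximum norm, and elements of $\cH\subset\cH_\C$ are called real. For nonreal $p$, the function $\Phi^\#$ in \eqref{M} becomes an independent function $\Phi^*$. Put
\begin{gather*}
Q=\int_0^L(uu^*+vv^*)\,dX,\qquad\vartheta(X)=\int_0^X(uu^*+vv^*)\,dX'-\frac{QX}{L},\\
\bp=(\bu,\bv,\bu^*,\bv^*)=(ue^{2i\vartheta},ve^{-2i\vartheta},u^*e^{-2i\vartheta},v^*e^{2i\vartheta}).
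\end{gather*}
The map $p\mapsto\bp$ does not change $\vartheta$. It is therefore biholomorphic on $\cH_\C$, and both it and its inverse preserve bounded sets and reality. It also commutes with parity. We write $\bu_k,\bv_k$ for the Fourier coefficients with respect to $e_k=e^{2\pi ikX/L}$. Finally, define $\hG,\hP,\hP^*$ by
\[
S=\begin{pmatrix}1&-v/\zeta\\ v^*/\zeta&1\end{pmatrix},\qquad
S(0)^{-1}MS(0)=\Delta I+i\begin{pmatrix}-\hG&\zeta\hP\\ \zeta\hP^*&\hG\end{pmatrix}.
\]
For real $p$ we have $\hG=\hG^\#$ and $\hP^*=\hP^\#$. With $v,v^*$ evaluated at $X=0$, multiplication gives
\begin{equation}\label{hats}
\begin{split}
(1+vv^*/z)\Gamma&=(1-vv^*/z)\hG+v\hP^*+v^*\hP,\\
(1+vv^*/z)\Phi&=\hP-(2v\hG+v^2\hP^*)/z .
\end{split}
\end{equation}

For the rest of this section fix an open ball $\cB\subset\cH_\C$ centered at $0$. Constants depend only on $L$ and $\cB$. Let $\D_k=\{z\mid|Lz+Q-k\pi|<\pi/4\}$.

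\begin{lemma}\label{asym}
For all sufficiently large $N_0$, the following holds for $p\in\cB$ in the region $|Lz+Q|\ge(N_0+\frac12)\pi$.

{\rm(i)} The functions $\Delta-\cos(Lz+Q)$, $\Gamma+\sin(Lz+Q)$, $\hG+\sin(Lz+Q)$, $\hP$, and $\hP^*$ are $O(e^{L|\Im z|}/|z|)$. For fixed $p$, one has $z\hP(z)\to0$ as $z\to\infty$ along $\R$.

{\rm(ii)} For $|k|>N_0$, the disc $\D_k$ contains exactly one zero $z_k$ of $\hG$ and two zeros $E_k^\pm$ of $1-\Delta^2$. These two functions have no other zeros in the region.

{\rm(iii)} The functions $b_k(p)=(-1)^kz_k\hP(z_k)/(2\pi k)$, $|k|>N_0$, are holomorphic on $\cB$, and
\begin{equation}\label{bk}
b_k(p)=\bv_k+O(k^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
With $\sigma_3=\operatorname{diag}(1,-1)$, expansion in $1/\zeta$ gives
\[
S^{-1}WS-S^{-1}S_X=i(z+uu^*+vv^*)\sigma_3+\frac1\zeta\begin{pmatrix}0&q\\ q^*&0\end{pmatrix}
+\begin{pmatrix}O(\zeta^{-2})&O(\zeta^{-3})\\ O(\zeta^{-3})&O(\zeta^{-2})\end{pmatrix},
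\]
where the errors are measured in $L^2(0,L)$ and
\begin{equation}\label{q}
q=v_X-2iu-2iuu^*v,\qquad q^*=-v^*_X-2iu^*-2iuu^*v^* .
\end{equation}
The monodromy matrix of this system is $S(0)^{-1}MS(0)$. Expand it in a Volterra series about the first term. Up to the factor $e^{L|\Im z|}$, all corrections to the diagonal are $O(\zeta^{-2})$, and all off-diagonal terms except those of first order in $q,q^*$ are $O(\zeta^{-3})$. In particular,
\begin{equation}\label{born}
iz\hP=e^{i(Lz+Q)}\int_0^Lq\,e^{-2i\vartheta}e^{-2i(Lz+Q)X/L}\,dX+O\big(e^{L|\Im z|}/|z|\big).
\end{equation}
Together with \eqref{hats} and the Riemann--Lebesgue lemma this proves (i).

Outside the discs we have $|\sin(Lz+Q)|\ge ce^{L|\Im z|}$, so (ii) follows from Rouch\'e's theorem. The simple zero $z_k$ is holomorphic in $p$, and $Lz_k+Q=k\pi+O(1/k)$ by (i). The function $qe^{-2i\vartheta}-\bv_X$ is bounded in $H^1(\R/L\Z)$, so its Fourier coefficients are $O(1/k)$. Now \eqref{born} at $z=z_k$ gives \eqref{bk}.
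\end{proof}

We fix $N_0$, enlarging it when necessary.

\begin{lemma}\label{high}
Let $p\in\cB$ be real and $|k|>N_0$. Then $z_k$ is real and
\begin{equation}\label{gapest}
|E_k^\pm-z_k|\le C|k|^{1/2}|b_k| .
\end{equation}
One has $E_k^+=E_k^-$ if and only if $b_k=0$, and in that case $M=\pm I$ at $z_k$. For $k<0$ the points $E_k^\pm$ are the endpoints of an ordinary gap of $(1-\Delta^2,\Gamma)$.
\end{lemma}
\begin{proof}
Reality of $z_k$ follows from its uniqueness. By Lemma \ref{asym} and the maximum principle, on $\D_k$ we have
\[
|\hG|\ge c|z-z_k|,\qquad|\hP|+|\hP^\#|\le C\big(|b_k|+|z-z_k|/|k|\big).
\]
Inserting this into $1-\Delta^2=\hG^2+z\hP\hP^\#$ gives \eqref{gapest} for large $N_0$. If $b_k=0$, then $E_k^\pm=z_k$. Also $\hG,\hP,\hP^\#$ vanish at $z_k$, so $M=\pm I$ there.

Let $k>0$. A double zero is real by symmetry, and positive. It is then a common zero of $\hG$ and $\hP$, so $b_k=0$.

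Let $k<0$. At the ends of the real diameter of $\D_k$, the function $1-\Delta^2$ is positive and $\Gamma$ has opposite signs. At $z_k$ we have $1-\Delta^2=z_k|\hP(z_k)|^2$. So the zeros are real and distinct when $b_k\ne0$. In either case they bound an ordinary gap, since $\Gamma^2\ge1-\Delta^2>0$ on the rest of the diameter.
\end{proof}

\begin{lemma}\label{fin}
Let $p\in\cB\setminus\{0\}$ be real, and suppose $b_k(p)=b_k(\check p)=0$ for all large $|k|$. Then the solution with data $p$ is algebro-geometric. Its polynomials at the origin can be chosen so that $F,F^\#,G$ have no common zero and
\begin{equation}\label{chi}
\Phi=\chi F,\qquad\Gamma=\chi G,\qquad1-\Delta^2=\chi^2R,
\end{equation}
with $\chi=\chi^\#$ holomorphic on $\C\setminus\{0\}$.
\end{lemma}
\begin{proof}
The translate $p(\cdot+X)$ has the same norm and the same $Q$. Its monodromy matrix $\Psi(X)M\Psi(X)^{-1}$ equals $\pm I$ at $z_k$ for large $|k|$. By Lemma \ref{asym}(ii), the quotient $\hP/\hG$ of each translate is therefore holomorphic for large $|z|$. It is $O(1/z)$ on the circles $|Lz+Q|=(k+\frac12)\pi$, hence holomorphic at $\infty$. By the last assertion of Lemma \ref{asym}(i) it is $O(z^{-2})$.

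Let $K(z,X)$ be the quotient $\Phi/\Gamma$ of the translate. By \eqref{hats} and \eqref{par}, $K$ is holomorphic at $\infty$ and at $0$, with
\begin{equation}\label{K}
K=-2v(X)z^{-1}+O(z^{-2})\ \text{ at }\infty,\qquad K=-2u(X)+O(z)\ \text{ at }0 .
\end{equation}
Thus $K$ is rational in $z$. Let $G$ be the monic least common denominator of $K(\cdot,0)$ and $K(\cdot,0)^\#$, and put $F=K(\cdot,0)G$ and $n+1=\deg G$. Then $G=G^\#$, $G(0)\ne0$, $\deg F\le n$, and $F,F^\#,G$ have no common zero. With $\chi=\Gamma/G$, the functions $\chi F,\chi F^\#,\chi G$ are holomorphic for $z\ne0$. Hence so is $\chi$, and \eqref{chi} holds.

Now define
\[
V(X)=\Psi(X)\sV[F,G]\Psi(X)^{-1}=\sV[F(\cdot,X),G(\cdot,X)].
\]
Both $F(\cdot,X)$ and $G(\cdot,X)$ are holomorphic for $z\ne0$, and
\[
F(z,X)=K(z,X)G(z,X),\qquad G(z,X)^2(1+zKK^\#)=R(z).
\]
By \eqref{K}, $G(\cdot,X)$ is a polynomial of degree $n+1$ with $G(0,X)\neq0$. Its leading coefficient is $\pm1$, hence $1$ by continuity. Likewise $F(\cdot,X)$ is a polynomial of degree at most $n$. The case $n=-1$ would force $K=0$ and $p=0$.

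So $V(X)\in\cP_n$, and by \eqref{K} the formulas \eqref{uv} return $p(X)$. Since $V_X=[U-\widetilde V,V]$, the curve $V(X)$ is the restriction to $T=0$ of a solution from Theorem \ref{ivp}. Uniqueness for the Cauchy problem finishes the proof.
\end{proof}

By \eqref{par}, the zeros of $1-\Delta^2$ other than $E_k^\pm(p)$ and $1/E_k^\pm(\check p)$ lie in the annular region
\[
\cA(p)=\big\{z\ne0\ \big|\ |Lz+Q|<(N_0+\tfrac12)\pi,\ |L/z+Q|<(N_0+\tfrac12)\pi\big\}.
\]

\begin{lemma}\label{low}
The number of zeros of $1-\Delta^2$ in $\cA(p)$ is the same for all $p\in\cB\cap\cH$, and is at least four. They are all simple for $p$ in an open dense subset of $\cB\cap\cH$.
\end{lemma}
\begin{proof}
The boundary of $\cA(p)$ moves continuously and is free of zeros, so the number is constant. At $p=0$ we have $1-\Delta^2=\sin^2(L\lambda)$, which has double zeros at $z=\pm1$.

The power sums of the zeros are contour integrals. Hence their discriminant is continuous in $p$ and real analytic along segments. By convexity it suffices to find one $p$ at which it does not vanish.

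Take $p=(0,\varepsilon v_1)$, where $v_1$ is smooth and has no vanishing Fourier coefficient. Then $\Gamma$, $\Phi/\varepsilon$, and $\Phi^\#/\varepsilon$ are analytic in $(z,\varepsilon)$, and at $\varepsilon=0$
\[
\Gamma=-\sin(L\lambda),\qquad\Phi/\varepsilon=2e^{iL\lambda}\int_0^Lv_1e^{-2i\lambda X}dX .
\]
The zeros $z^0$ of $\sin(L\lambda)$ are real and simple, and $\Phi/\varepsilon$ does not vanish at them. Near $(z^0,0)$ the equation $1-\Delta^2=0$ therefore splits into $\Gamma=\pm\varepsilon h$, with $h=(-z\Phi\Phi^\#/\varepsilon^2)^{1/2}$ analytic and nonzero. Each of these equations has one root near $z^0$, and the two roots differ for small $\varepsilon\ne0$. Since $\cA(0)$ contains only finitely many $z^0$, the claim follows.
\end{proof}

\section{Density of theta function solutions}\label{s5}

We now close all but finitely many gaps at both ends of the spectrum, keeping the period and the reality constraint.

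\begin{theorem}\label{dense}
Let $L>0$ and $p\in H^1(\R/L\Z)^2$. There is a sequence of theta function solutions \eqref{thu}, \eqref{thv}, each $L$-periodic in $X$, which converges to the solution with data $p$ in $C([-T_0,T_0];H^1(\R/L\Z)^2)$ for every $T_0$. They can be chosen so that each satisfies
\begin{equation}\label{same}
\Lambda_\pm(R,G)=\Lambda_\pm(1-\Delta^2,\Gamma).
\end{equation}
\end{theorem}
\begin{proof}
By continuous dependence it suffices to approximate the data. Choose $\rho>\|\bp\|$. Take $\cB$ so large that it contains every $p'\in\cH_\C$ with $\|\bp'\|\le\rho+2$. By Lemma \ref{low} we may assume that the zeros of $1-\Delta^2$ in $\cA(p)$ are simple. In particular, $p\ne0$.

For $N\ge N_0$ and $\|\bp'\|<\rho+2$ define
\[
\mathcal C_N(\bp')=\sum_{|k|>N}\big(b_{-k}(\check p')-\bu'_k,\ b_k(p')-\bv'_k\big)e_k\in\cH .
\]
By \eqref{bk} the series converges uniformly in $\cH$. So $\mathcal C_N$ is holomorphic, with $\|\mathcal C_N\|\le CN^{-1/2}$. By Cauchy's estimate, its Lipschitz constant on the ball of radius $\rho+1$ is also $O(N^{-1/2})$. Let $\Pi_N$ be the projection onto the modes $|k|\le N$. For large $N$, the map
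\[
\bp'\mapsto\Pi_N\bp-\mathcal C_N(\bp')
\]
is a contraction of the closed ball of radius $\rho+1$ in $\cH$. Its fixed point $\bp_N$ satisfies
\[
\|\bp_N-\bp\|\le\|\bp-\Pi_N\bp\|+CN^{-1/2}.
\]
Hence the corresponding real data $p_N$ converge to $p$. The modes $|k|>N$ of the fixed point equation say precisely that $b_k(p_N)=b_k(\check p_N)=0$. By Lemma \ref{fin}, the solution with data $p_N$ is algebro-geometric for large $N$.

It remains to examine its curve. For large $N$ the zeros of $1-\Delta^2$ in $\cA(p_N)$ are simple. By Lemma \ref{high} and \eqref{par}, every multiple zero of $1-\Delta^2$ is then a real double zero at which $M=\pm I$. Since $F,F^\#,G$ have no common zero, $\chi$ vanishes at such a point, and so $R$ does not, by \eqref{chi}. Thus the zeros of $R$ are exactly the simple zeros of $1-\Delta^2$, and they are simple. There are at least four of them, so Theorem \ref{theta} applies.

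Finally, the zeros of $\chi$ are exactly the double zeros of $1-\Delta^2$. By Lemma \ref{high} each is positive or is a one-point ordinary gap. They contribute nothing to \eqref{Lam} and lie outside the gaps of $R$. This proves \eqref{same}.
\end{proof}

\begin{corollary}\label{local}
Every solution of \eqref{MT} with data in $H^1_{\rm loc}(\R)^2$ is a limit of theta function solutions, uniformly on compact subsets of $\R^2$.
\end{corollary}
\begin{proof}
Choose periodic $H^1$ data that agree with the given ones on $[-2j,2j]$. The two solutions agree for $|X|,|T|\le j$. By Theorem \ref{dense} and Sobolev's inequality, some theta function solution is within $1/j$ of them on that square.
\end{proof}

\section{Uniform bounds}\label{s6}

Density lets us pass to infinite genus in Theorem \ref{amp}. For $p\in\cH$ write $\Lambda_\pm(p)=\Lambda_\pm(1-\Delta^2,\Gamma)$.

\begin{theorem}\label{perbd}
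The functions $\Lambda_\pm$ are bounded on bounded subsets of $\cH$. The solution with data $p\in\cH$ satisfies $|v|\le\Lambda_+(p)$ and $|u|\le\Lambda_-(p)$ on $\R^2$.
\end{theorem}
\begin{proof}
By \eqref{par}, $\Lambda_-(p)=\Lambda_+(\check p)$, so we only consider $v$. Let $p\in\cB\cap\cH$. By Lemma \ref{high}, the zeros $E_k^\pm(p)$ contribute at most $C|b_k(p)|$ to $\Lambda_+$, and the zeros $1/E_k^\pm(\check p)$ at most $C|b_k(\check p)|$. By \eqref{bk} and the Cauchy--Schwarz inequality, the indices $|k|>N$ therefore contribute $O(N^{-1/2})$, uniformly in $p$. The zeros in $\cA(p)$ are bounded in size and number. This proves the first assertion.

Next we show that $\Lambda_+$ is upper semicontinuous. By the tail estimate it suffices to consider the finitely many zeros left after discarding $|k|>N$. They depend continuously on $p$ and contribute
\[
\frac12\sum_E|\Im E^{1/2}|-\sum_{\text{ordinary gaps}}|E'|^{1/2}.
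\]
It is thus enough to see that ordinary gaps persist under small perturbations. Choose real points just to the left and right of such a gap. After the perturbation, $1-\Delta^2$ is still positive at both, and $\Gamma$ still has opposite signs. So $\Gamma$ vanishes at some point in between, where $1-\Delta^2\le0$. The two nearby zeros are therefore real and again bound an ordinary gap.

Now take the approximating solutions of Theorem \ref{dense}, with data $p_j$. Theorem \ref{amp} and \eqref{same} give $|v|=\lim|v_j|\le\limsup\Lambda_+(p_j)\le\Lambda_+(p)$.
\end{proof}

The constants just obtained depend on $L$. On the line we therefore repeat the idea of Theorem \ref{amp} directly, with scattering data in place of branch points.

Let $p$ be smooth with compact support. Let $\psi^\pm$ be the solutions of \eqref{W} with $\psi^+=(e^{i\lambda X},0)^\top$ for $X\gg0$ and $\psi^-=(0,e^{-i\lambda X})^\top$ for $X\ll0$. Put
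\[
a(z)=\det(\psi^+,\psi^-),\qquad m_+=\psi_2^+/\psi_1^+,\qquad m_-=\psi_1^-/\psi_2^- .
\]
The function $a$ is holomorphic for $z\neq0$. It is independent of $T$, because the zero curvature equation gives $\psi^\pm_T=(U+\widetilde V\mp i(z+1/z))\psi^\pm$. By Lemma \ref{jost} it has finitely many zeros in the upper half-plane. From now on we denote them by $z_j=\zeta_j^2$, with $\Re\zeta_j,\Im\zeta_j>0$.

The quantity $|\psi_1|^2+|\psi_2|^2$ is independent of $X$ for $z>0$, and $|\psi_1|^2-|\psi_2|^2$ is for $z<0$. Hence $|a|\le1$ for $z>0$, while $|a|\ge1$ and $|m_\pm|<1$ for $z<0$.

\begin{theorem}\label{linebd}
For smooth compactly supported data, one has on $\R^2$
\begin{equation}\label{line}
|v|\le2\sum_j\Im\zeta_j+\frac1\pi\int_0^\infty\arcosh\frac1{|a(\xi^2)|}\,d\xi+\frac1\pi\int_0^\infty\arccos\frac1{|a(-\kappa^2)|}\,d\kappa .
\end{equation}
\end{theorem}
\begin{proof}
Fix $(X,T)$. A constant phase rotation of $(u,v)$ does not change $a$, so we may assume $v=-i|v|$ at this point. On the quadrant $0\le\arg\zeta\le\pi/2$ consider the meromorphic function
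\[
f(\zeta)=\frac{(\psi_1^++\psi_2^+)(\psi_1^-+\psi_2^-)}{a}=\frac{(1+m_+)(1+m_-)}{1-m_+m_-}.
\]
By Lemma \ref{jost}, $f=1+2i|v|/\zeta+O(\zeta^{-2})$ at $\infty$, and $f\to1$ at $0$. So $f$ has finitely many zeros and poles in the closed quadrant.

For real $\zeta$, the vectors $\psi^\pm$ have length one, and their inner product has modulus $(1-|a|^2)^{1/2}$. The sum of the orthogonal projections onto them has norm $1+(1-|a|^2)^{1/2}$. Testing it on the vector $(1,1)^\top$ gives
\[
|af|\le\tfrac12\sum_\pm|\psi_1^\pm+\psi_2^\pm|^2\le1+(1-|a|^2)^{1/2}.
\]
In other words, $\ln|f|\le\arcosh(1/|a|)$.

For imaginary $\zeta$, the function $f$ is finite and nonzero, and
\[
\Re\frac2f=\sum_\pm\Re\frac{1-m_\pm}{1+m_\pm}=\sum_\pm\frac1{|\psi_1^\pm+\psi_2^\pm|^2}\ge\frac2{|af|}.
\]
So the principal argument of $f$ is continuous there, and $|\arg f|\le\arccos(1/|a|)$.

For $\omega$ in the open quadrant, the factor
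\[
B_\omega(\zeta)=\frac{(\zeta-\omega)(\zeta+\bar\omega)}{(\zeta-\bar\omega)(\zeta+\omega)}=1-\frac{4i\Im\omega}{\zeta}+O(\zeta^{-2})
\]
is unimodular on the real axis and positive on the imaginary axis. Let
\[
h=\ln\Big(f\prod_{\text{poles}}B_\omega\prod_{\text{zeros}}B_\omega^{-1}\Big),\qquad h(\infty)=0,
\]
where the products run over the poles and zeros of $f$ in the open quadrant. Then $h$ is holomorphic there, with at most logarithmic singularities on the real axis. We have $\Re h=\ln|f|$ on the real axis and $\Im h=\arg f$ on the imaginary axis. Integrate $h$ around a large quarter disc and take real parts. In the limit,
\[
|v|=2\sum_{\text{poles}}\Im\omega-2\sum_{\text{zeros}}\Im\omega+\frac1\pi\int_0^\infty\ln|f(\xi)|\,d\xi+\frac1\pi\int_0^\infty\arg f(i\kappa)\,d\kappa .
\]
The poles are among the $\zeta_j$, so \eqref{line} follows.
\end{proof}

\begin{theorem}\label{H1}
Let $\mathbb X=\R$ or $\mathbb X=\R/L\Z$. For every $\rho>0$ there is $C=C(\mathbb X,\rho)$ such that every solution of \eqref{MT} with $\|p\|_{H^1(\mathbb X)}\le\rho$ satisfies
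\[
\sup_{T\in\R}\|(u,v)(\cdot,T)\|_{H^1(\mathbb X)}\le C .
\]
\end{theorem}
\begin{proof}
By continuous dependence we may take $p$ smooth, and compactly supported if $\mathbb X=\R$. We first show that $|u|,|v|\le C$ on $\R^2$. On a circle this is Theorem \ref{perbd}. On the line it suffices, by parity, to bound the right-hand side of \eqref{line} in terms of $\rho$.

At $z=z_j$ and $T=0$, the solution $\psi=\psi^+$ decays at both ends. By \eqref{W},
\[
(|\psi_1|^2-|\psi_2|^2)_X=-2(\Im\lambda)|\psi|^2-8(\Re\zeta)\Im\big((v-u/|z|)\bar\psi_1\psi_2\big).
\]
Integrate, and use $\Im\lambda\ge2\Re\zeta\,\Im\zeta$. This gives
\[
\Im\zeta_j\le\|v(\cdot,0)\|_\infty+\|u(\cdot,0)\|_\infty/|z_j| .
\]
Put $\alpha_j=\arg z_j$. There is thus an $A=A(\rho)$ such that $|z_j|\ge A$ implies $\alpha_j\le\pi/4$, and then $\Im z_j^2\ge|z_j|^2\alpha_j$. For the remaining zeros, $|z_j|^2\alpha_j-\Im z_j^2\le3A^2\alpha_j$.

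Let $\eta=\big|\ln|a|\big|$, and let $Q,\cE$ be the integrals \eqref{QE}, which are bounded in terms of $\rho$. The trace formulas \eqref{trace} now yield
\[
\sum_j|z_j|^2\alpha_j+\frac1\pi\int_\R|s|\eta(s)\,ds\le\frac{\cE}2+3A^2Q,
\]
and therefore
\begin{equation}\label{mom}
\sum_j(1+|z_j|^2)\alpha_j+\int_\R\big(|s|+|s|^{-1}\big)\eta(s)\,ds\le C(\rho).
\end{equation}
We have $\Im\zeta_j\le(1+|z_j|^2)\alpha_j$. Also $\arcosh e^\eta\le\eta+\sqrt{2\eta}$ and $\arccos e^{-\eta}\le\sqrt{2\eta}$. The two integral terms in \eqref{line} are therefore together at most
\[
\frac1{2\pi}\int_\R\big(\eta+\sqrt{2\eta}\big)|s|^{-1/2}ds .
\]
This is bounded by \eqref{mom}, since $|s|^{-1/2}\le|s|+|s|^{-1}$ and
\[
\Big(\int_\R\sqrt{\eta/|s|}\,ds\Big)^2\le\int_\R\big(|s|+|s|^{-1}\big)\eta\,ds\int_\R\frac{ds}{1+s^2}.
\]

Thus $|u|,|v|\le C$ in both cases. By Lemma \ref{cons}, $Q$ and $\cE$ are conserved. Hence at every time
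\[
\|q\|_2^2\le\cE+2\|v\|_\infty^2Q^{1/2}\|q\|_2+4\|u\|_\infty\|v\|_\infty Q .
\]
This bounds $\|q\|_2$, and so $\|v_X\|_2$ by \eqref{q}. Parity gives the bound for $\|u_X\|_2$.
\end{proof}

\begin{remark}
All our results use the reality constraint, and we claim nothing for the complexified system of \cite{EGH}. For singular curves we obtain global existence, the amplitude bound, and approximation by \eqref{thu}, \eqref{thv}, but no closed formula.
\end{remark}

The role of ordinary gaps is already visible for plane waves.

\begin{example}
Let $n=0$. Then $G=z+g_0$, $F=-2v$, and
\[
v=g_0u=v_0\exp\big(-2i(g_0+|v_0|^2)(x+g_0^{-2}t)\big),\qquad R=(z+g_0)^2+4|v_0|^2z .
\]
If $R$ has zeros $E<E'<0$, then $\Iso(R)$ consists of two circles, on which
\[
g_0=\pm(EE')^{1/2},\qquad|v|=\tfrac12\big(|E|^{1/2}\mp|E'|^{1/2}\big).
\]
The gap is ordinary for the upper sign. As the gap closes, that wave disappears, while the amplitude of the other tends to $|E|^{1/2}$. The sum $\Lambda_+(p)$ converges because all distant gaps are of the first kind (Lemma \ref{high}).
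\end{example}

\appendix
\section{Conservation laws and trace formulas}\label{sA}

The facts collected here are of a well-known type; see \cite{KM}, \cite{PS}, and, for the derivative NLS equation, \cite{BP1}. We derive them in our normalization. On a solution, the function $q$ in \eqref{q} equals $v_x$. Put
\begin{equation}\label{QE}
\begin{split}
Q&=\int(|u|^2+|v|^2)\,dX,\\
\cE&=\int\Big(|q|^2-2|v|^2\Im(\bar vq)+4|v|^2\big(1+\Re(\bar uv)\big)\Big)dX .
\end{split}
\end{equation}

\begin{lemma}\label{cons}
For smooth solutions that are periodic or compactly supported in $X$, the integrals $Q$ and $\cE$ are independent of $T$.
\end{lemma}
\begin{proof}
Write $\bar uv=K_1+iK_2$ and $J=\Im(\bar vq)$. From \eqref{MT},
\[
(|u|^2)_x=4K_2=-(|v|^2)_t,\qquad q_t=-4v-4|v|^2u-8iK_2v-2i|u|^2q .
\]
It follows that $J_t=2K_{1,x}$ and $(|q|^2)_t=-4(1+K_1)(|v|^2)_x-8K_2J$. Therefore
\[
(|q|^2-2|v|^2J)_t+4\big(|v|^2(1+K_1)\big)_x=0 .
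\]
Now integrate, using $2\partial_x=\partial_T+\partial_X$ and $2\partial_t=\partial_T-\partial_X$.
\end{proof}

In the remaining lemmas $p$ is smooth with compact support, and the notation is that of Section \ref{s6}.

\begin{lemma}\label{jost}
Fix $X$. Uniformly for $\Im z\ge0$, one has
\begin{gather*}
m_+=\bar v/\zeta+O(\zeta^{-3}),\qquad m_-=-v/\zeta+O(\zeta^{-3}),\\
i\ln a=Q+I_1z^{-1}+\tfrac12\cE z^{-2}+O(z^{-3})
\end{gather*}
as $z\to\infty$, with some $I_1\in\R$. As $z\to0$, one has $m_\pm=O(\zeta)$ and $i\ln a=-Q+O(z)$. The two branches of $\ln a$ are continuations of each other along $(-\infty,0)$.
\end{lemma}
\begin{proof}
With $d=|u|^2-|v|^2$, the function $\phi=\zeta m_+$ satisfies
\[
\phi_X=2i(z\bar v-\bar u)-2i(\lambda+d)\phi-2i(v-u/z)\phi^2 .
\]
Whenever $\phi$ is finite for all $X$,
\begin{equation}\label{loga}
i\ln a=\int_\R\big(d+2(v-u/z)\phi\big)dX .
\end{equation}
For $z<0$ we have $|m_+|<1$, so \eqref{loga} defines a continuous branch there.

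The formal solution $\sum\phi_jz^{-j}$ has coefficients that vanish off the support of $p$. The first three are
\[
\phi_0=\bar v,\qquad\phi_1=\tfrac i2\bar q,\qquad\phi_2=\tfrac i2\phi_{1,X}+\bar v+u\bar v^2-(|u|^2+|v|^2)\phi_1 .
\]
The remainder $\epsilon=\phi-\sum_{j\le3}\phi_jz^{-j}$ vanishes for $X\gg0$ and satisfies
\[
\epsilon_X=-2i\lambda\epsilon+O(|\epsilon|+|\epsilon|^2+|z|^{-3}).
\]
Since $\Im\lambda\ge0$, integration from the right and Gronwall's inequality give $\epsilon=O(z^{-3})$ on bounded intervals. Thus \eqref{loga} yields $i\ln a=Q+I_1/z+I_2/z^2+O(z^{-3})$, with $I_2=2\int(v\phi_2-u\phi_1)\,dX$. One integration by parts shows $\Re I_2=\cE/2$.

For real $z$ and $X$ to the left of the support, $\big|1-|a|^2\big|=|a\phi|^2/|z|=O(|z|^{-7})$. Hence $I_1$ and $I_2$ are real.

As $z\to0$, the same argument applied to $\phi/z$ gives $\phi=z\bar u+O(z^2)$, so $i\ln a=-Q+O(z)$. The function $m_-$ is treated likewise, integrating from the left.
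\end{proof}

\begin{lemma}
With $\alpha_j=\arg z_j\in(0,\pi)$ and $\eta=\big|\ln|a|\big|$,
\begin{equation}\label{trace}
Q=\sum_j\alpha_j+\frac1{2\pi}\int_\R\frac{\eta(s)}{|s|}\,ds,\qquad
\frac{\cE}2=\sum_j\Im z_j^2+\frac1\pi\int_\R|s|\eta(s)\,ds .
\end{equation}
\end{lemma}
\begin{proof}
Let
\[
\ell=iQ+\ln\Big(a\prod_j\frac{z-\bar z_j}{z-z_j}\Big),\qquad\ell(\infty)=0 .
\]
This function is holomorphic in the upper half-plane, with at most finitely many logarithmic singularities on $(0,\infty)$. On $\R$ we have $\Re\ell(s)=-\operatorname{sgn}(s)\eta(s)$. Continuation along the negative axis and Lemma \ref{jost} give $\ell(0)=2i(Q-\sum\alpha_j)$. At infinity, $\ell=\ell_1/z+\ell_2/z^2+O(z^{-3})$, with $\ell_1\in i\R$ and $\ell_2=i(\sum\Im z_j^2-\cE/2)$.

Integrate $\ell/z$ and $z\ell-\ell_1$ around half-annuli exhausting the upper half-plane. The real parts of the two resulting identities are \eqref{trace}.
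\end{proof}

\end{document}
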